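# Gorenstein Singularities with a Volume-Preserving $\mathbb C^*$-Action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be an isolated canonical Gorenstein threefold singularity with a $\mathbb C^*$-action that preserves a volume form. Its quotient is a Du Val singularity, so $Y$ has an ADE type.

We show that all deformations of $Y$ are equivariant exactly when a Bott-type vanishing holds on two orbifold surfaces. This is always so in type A, and in types D and E outside a range of small polarizations. In that range it can fail.

Whenever the vanishing holds, we determine the whole semi-universal deformation of $Y$, including its nilpotents. All irreducible components of the reduced base are smooth, and they are indexed by a root-theoretic version of Minkowski decompositions. Altmann's theorem on toric Gorenstein singularities is a special case of type A.

**Contents**

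1. Introduction
2. The $T^1$ of singularities of circle type
3. The semi-universal deformation and its components
4. Examples

## 1 Introduction

**(1.1)** An isolated toric Gorenstein threefold singularity is given by a lattice polygon $Q$. Altmann showed in [Al 1] that its $T^1$ lies in a single degree. He conjectured that the reduced base of the semi-universal deformation is a union of linear spaces coming from the Minkowski decompositions of $Q$. In [Al 2] he proved this and found the equations of the base. These singularities are the standard source of obstructed Calabi–Yau threefolds (cf. [Gr]).

Later work treats deformations of prescribed degrees, for other toric varieties ([ACF], [Fi]) and for torus actions of complexity one ([IV], [De]). Here we ask for *all* deformations, and we keep only a one-dimensional torus.

**Definition:** A threefold singularity $(Y,0)$ is *of circle type* if it is isolated, canonical and Gorenstein, and if it carries an effective $\mathbb C^*$-action that fixes $0$ and preserves a generator $\Omega$ of $\omega_Y$.

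Every isolated canonical Gorenstein threefold singularity with an effective action of a 2-torus is of circle type. So are the isolated hypersurface singularities $xy=g(z,w)$.

**(1.2)** The quotient $S=Y/\!/\mathbb C^*$ is a Du Val singularity or a smooth point. Let $\Phi$, $W$ and $\mathfrak h$ be its root system, Weyl group and Cartan algebra. The singularity $Y$ is encoded by the following data (cf. (2.1)):

- two orbifold partial resolutions $\mathcal S^\pm\to S$;
- ample line bundles $L_\pm$ on them, whose classes $q_\pm\in\mathfrak h_\pm:=H^2(\mathcal S^\pm,\mathbb C)\subseteq\mathfrak h$ are dominant rational weights;
- a reduced, possibly empty curve $C\subset S$, the image of the fixed curve, which defines a dominant weight $\mu$.

In the toric case, $q_+$ and $q_-$ record the slopes of the lower and upper boundary of $Q$.

**(1.3)** Let $B$ be the base of the semi-universal deformation of $Y$. We prove the following.

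1. $T^1_Y$ is concentrated in degree $0$ if and only if
$$H^1(\mathcal S^\pm,\Omega^1\otimes L_\pm^k)=0\qquad\text{for all }k\ge1.\tag{V}$$
In this case every deformation of $Y$ is equivariant. Condition (V) holds in type A. In types D and E it holds if $q_+$ and $q_-$ have degree at least $1$ on the trivalent curve, for instance if there are no nontrivial finite stabilizers. It fails for a singularity of type $D_4$. (Cf. (2.3)–(2.6).)

2. Assume (V). Then a versal family for $Y$ is glued from two copies of Brieskorn's simultaneous resolution (cf. (3.2)). If $C=\emptyset$, then $B\subseteq\mathfrak h_+\times\mathfrak h_-$ is the scheme given by
$$f(t_+)=f(t_-),\qquad \partial_{q_+}f(t_+)+\partial_{q_-}f(t_-)=0,$$
where $f$ runs through the basic invariants of $W$ (cf. (3.3)).

3. Assume (V), and let $C$ be arbitrary. Then all irreducible components of $B_{\rm red}$ are smooth. They correspond bijectively to the maximal root decompositions defined in (3.4) (cf. (3.7)).

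When (V) fails, statements 2 and 3 still hold for the fixed subscheme of $B$. We do not determine the rest of $B$ in that case.

**(1.4)** Describing a torus action by its quotients is standard (cf. [AH]). For toric Calabi–Yau threefolds, the reduction to type A surfaces is used in physics (cf. [CDS]). Our other inputs are the theory of simultaneous resolutions and its Poisson version, recalled in (3.1).

In §4 we recover Altmann's equations and give non-toric examples. The last example leaves the setting of circle actions: it is a factorial canonical singularity with a reducible base.

## 2 The $T^1$ of singularities of circle type

**(2.1)** Write $Y=\operatorname{Spec}R$ with $R=\bigoplus_{k\in\mathbb Z}R_k$, and put $U=Y\setminus\{0\}$. We complete $R_0$ at the image of $0$ and use continuous differentials. This changes neither $T^1_Y$ nor $B$. All deformations are formal, and $A$ denotes a local Artinian $\mathbb C$-algebra.

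Both signs occur in the grading. Otherwise the degree would define a divisorial valuation with centre on $Y$. The invariant form $\Omega$ would have a pole along it, which is impossible on a canonical singularity. Hence $S=\operatorname{Spec}R_0$ is a normal surface germ. Put $S^\circ=S\setminus\{0\}$.

Let $Y^+$ (resp. $Y^-$) be the open set on which some function of positive (resp. negative) degree is nonzero. The stacks $\mathcal S^\pm=[Y^\pm/\mathbb C^*]$ are smooth. Their coarse spaces $S^+=\operatorname{Proj}R_{\ge0}$ and $S^-=\operatorname{Proj}R_{\le0}$ are projective and birational over $S$.

Contracting $\Omega$ with the generating vector field gives a symplectic form on $\mathcal S^\pm$. So $S^\pm$ has only singularities of type A and is crepant over $S$. It follows that $S$ is Du Val or smooth.

There are ample line bundles $L_\pm$ on $\mathcal S^\pm$, on whose fibres the stabilizers act faithfully, such that
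$$Y^\pm=\operatorname{Spec}_{\mathcal S^\pm}\bigoplus_{k\in\mathbb Z}L_\pm^k,\qquad R_{\pm k}=H^0(L_\pm^k)\quad(k\ge0).$$
Since $K_{\mathcal S^\pm}=0$, nef line bundles on $\mathcal S^\pm$ have no $H^1$, by Kawamata–Viehweg vanishing. Coherent sheaves have no $H^2$, since the fibres over $S$ have dimension at most one.

Over $S^\circ$, the multiplication $R_1\times R_{-1}\to R_0$ is a section $s$ of $N=(L_+\otimes L_-)^{-1}$. The preimage $V\subset Y$ of $S^\circ$ is locally given by $xy=s$, where $\deg x=1=-\deg y$. As $V$ is smooth, the closure $C$ of the zero divisor of $s$ is reduced. We have
$$U=Y^+\cup Y^-\cup V.$$

Let $\tilde S\to S$ be the minimal resolution. Then $\operatorname{Pic}\tilde S$ is the weight lattice $P$. The exceptional curve $E_i$ has class $-\alpha_i$, and the nef classes are the dominant weights.

The curves contracted in $S^\pm$ span a root system $\Phi_\pm$. We have $\operatorname{Pic}\mathcal S^\pm=P/\mathbb Z\Phi_\pm$ and $\mathfrak h_\pm=\Phi_\pm^\perp$. Choose $\lambda_\pm\in P$ representing $L_\pm$. Then $q_\pm$ is the orthogonal projection of $\lambda_\pm$ to $\mathfrak h_\pm$. Finally, $\mu\in P$ is the class of the strict transform of $C$, so that $\lambda_++\lambda_-+\mu\in\mathbb Z\Phi$.

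**(2.2) Lemma:** *All data $(\mathcal S^\pm,L_\pm,s)$ with the properties above come from a singularity of circle type.*

**Proof:** Choose a rational section $z$ of $L_+$, and the rational section of $L_-$ whose product with $z$ under $s$ is $1$. Their divisors pull back to nef $\mathbb Q$-divisors $D_\pm$ on $\tilde S$. The sum $D_++D_-$ pushes forward to $-C$, so $D_++D_-\le0$ by the negativity lemma.

By [AH], the spaces $H^0(L_\pm^k)$ therefore form a normal, finitely generated algebra $R$. Its spectrum is covered outside $0$ by the smooth sets $Y^\pm$ and $V$. If $\omega$ generates $\omega_S$, then $\Omega=\frac{dz}z\wedge\omega$ is a nowhere vanishing form on these sets.

The relative spectrum of $\bigoplus\mathcal O(\lfloor kD_\pm\rfloor)$ over a log resolution of $(S,C)$ is toroidal, and it is proper and birational over $Y$. The form $\Omega$ is regular on it, because $\omega$ is regular on the resolution. Hence $Y$ is canonical, and so it is Gorenstein. $\square$

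**(2.3) Theorem:** *For $k\ge1$ there is an exact sequence*
$$0\to H^1(\mathcal S^-,\Omega^1\otimes L_-^k)^*\to T^1_Y(k)\to H^1(\mathcal S^+,\Omega^1\otimes L_+^k).$$
*The same holds for $T^1_Y(-k)$, with the signs exchanged. In particular, $T^1_Y=T^1_Y(0)$ if and only if (V) holds.*

**Proof:** Since $Y$ has depth $3$, we have $T^1_Y=H^1(U,\Theta)$ (cf. [Sc]). Let $Z\subset Y^-$ be the part lying over $0\in S$. It is closed in $U$, and its complement is $Y^+\cup V$. This gives an exact sequence
$$H^0(U,\Theta)\to H^0(Y^+\cup V,\Theta)\to H^1_Z(\Theta)\to T^1_Y\to H^1(Y^+\cup V,\Theta).$$
We examine its part of degree $k$.

*The set $V$ can be dropped.* Near a general point of $C$, take coordinates $(u,v)$ on $S^\circ$ with $s=u$. Then $V$ has coordinates $(x,y,v)$, and $V\cap Y^+=\{x\ne0\}$. Over $\mathcal O_{S^\circ}$, the vector fields of degree $k$ on $V\cap Y^+$ are generated by
$$x^k(x\partial_x-y\partial_y),\qquad x^{k-1}\partial_y,\qquad x^k\partial_v.$$
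These are regular on $V$. Both $V$ and $V\cap Y^+$ are affine over $S^\circ$. So Mayer–Vietoris gives $H^i(Y^+\cup V,\Theta)_k=H^i(Y^+,\Theta)_k$.

*The outer terms.* The sheaf $\Theta_{Y^\pm}$ descends to an extension
$$0\to\mathcal O\to\mathcal A\to\Theta_{\mathcal S^\pm}\to0,$$
and $\Theta_{\mathcal S^\pm}\cong\Omega^1$. Since $H^1(L_+^k)=0$, we obtain
$$H^1(Y^+,\Theta)_k=H^1(\mathcal A\otimes L_+^k)=H^1(\mathcal S^+,\Omega^1\otimes L_+^k).$$
Let $E\subset\mathcal S^-$ be the fibre over $0$. By local duality,
$$H^1_Z(\Theta)_k=H^1_E(\mathcal A\otimes L_-^{-k})=H^1(\mathcal A^\vee\otimes L_-^k)^*.$$
The map $H^0(\mathcal A^\vee\otimes L_-^k)\to H^0(L_-^k)$ is onto, since it sends $df$ to $-kf$. Thus $H^1(\mathcal A^\vee\otimes L_-^k)=H^1(\mathcal S^-,\Omega^1\otimes L_-^k)$.

*Injectivity on the left.* Using $\Omega$, we identify vector fields with 2-forms. We must show that a 2-form of degree $k$ on $Y^+$ extends to $U$.

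Let $z$ be a local generator of $L_+$. The form is $z^k$ times a form in $dz/z$ and the coordinates of $\mathcal S^+$. Since $k\ge1$, it is regular on the smooth stack $\operatorname{Spec}\bigoplus_{j\ge0}L_+^j$. The coarse space of this stack has quotient singularities, and it is proper and birational over $\operatorname{Spec}R_{\ge0}$.

Forms on quotient singularities extend to resolutions (cf. [Sk]). Hence our form is regular on every smooth variety that maps birationally to $\operatorname{Spec}R_{\ge0}$. In particular it is regular on $U$. $\square$

**(2.4) Lemma:** *Let $\mathcal S$ be one of the orbifolds $\mathcal S^\pm$, and let $L$ be ample on it. In types D and E, assume that the trivalent curve $E_0$ is not contracted and that $L\cdot E_0\ge1$. Then $H^1(\mathcal S,\Omega^1\otimes L)=0$.*

**Proof:** If $S$ is smooth, then $\mathcal S$ is affine and there is nothing to prove. Otherwise we first find a divisor $D$ with $H^1(\Theta(-\log D)\otimes L)=0$.

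In type A, let $D$ be the toric boundary. Then $\Theta(-\log D)$ is trivial.

In types D and E, the standard grading of the Du Val singularity gives an action that fixes $E_0$ pointwise. Flowing to $E_0$ defines a morphism $p:\mathcal S\to\mathbb P^1$ with three special fibres. Let $D$ be the union of $E_0$ and these fibres. Then $p$ is log smooth over $\mathbb P^1$ with three marked points, and the Euler field trivializes the relative log tangent bundle. So there is an exact sequence
$$0\to\mathcal O\to\Theta(-\log D)\to p^*\mathcal O(-1)\to0.$$
Both $L$ and $L\otimes p^*\mathcal O(-1)$ are nef, which gives the vanishing.

In all types, $\Theta/\Theta(-\log D)$ is the sum of the normal bundles of the components $D_i$ of $D$. By adjunction these are the sheaves $\omega_{D_i}$. If $D_i$ is complete, then $H^1(\omega_{D_i}\otimes L)=H^0(L^{-1}|_{D_i})^*=0$. Otherwise $D_i$ has an affine coarse space. Hence $H^1(\Theta\otimes L)=0$. $\square$

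**(2.5)** The $\mathbb C^*$-action extends to the semi-universal deformation (cf. [Ri]). The fixed subscheme $B^0\subseteq B$ is semi-universal for the equivariant deformations with trivial action on the base. Combining (2.3) and (2.4), we obtain the following.

**Corollary:** *We have $B=B^0$ if and only if (V) holds. This is the case if $S$ is smooth or of type A. It is also the case in types D and E if $q_\pm\cdot E_0\ge1$.*

If there are no nontrivial finite stabilizers, then $\mathcal S^\pm=\tilde S$, and the last inequality is automatic.

**(2.6) Theorem:** *There is a singularity of circle type, with quotient of type $D_4$, such that $T^1_Y(1)\ne0$ and $T^1_Y(-1)\ne0$.*

**Proof:** Obtain $\mathcal S$ from $\tilde S$ by contracting the trivalent curve. In the chart $[\mathbb C^2/\pm1]$, the three remaining curves $E_i$ are lines $y=c_ix$. Let $H=\{x=0\}$ be a fourth curve germ through this point. The bundle $L=\mathcal O(H)$ has degree $1/2$ on each $E_i$, and the stabilizer acts faithfully on its fibre.

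Consider the sequence
$$0\to\Omega^1\to\Omega^1\otimes L\to\Omega^1\otimes L|_H\to0.$$
A section of the last sheaf is a polar part $(a(y)\,dx+b(y)\,dy)/x$. Its boundary class restricts in $H^1(E_i,\Omega^1_{E_i})=\mathbb C$ to the residue $a(0)+c_i\,b(0)$, up to a common factor. These residues fill only a plane in $\mathbb C^3$.

On the other hand, Chern classes show that $H^1(\mathcal S,\Omega^1)\to\mathbb C^3$ is onto. So the boundary map is not surjective, and $H^1(\mathcal S,\Omega^1\otimes L)\ne0$.

The class of $H$ is the highest root, which lies in $\mathbb Z\Phi$. We may therefore apply (2.2) to $\mathcal S^\pm=\mathcal S$, $L_\pm=L$ and $C=\emptyset$. The claim follows from (2.3). $\square$

This singularity even carries an action of a 2-torus. Thus the concentration of $T^1$ found in [Al 1] already fails in complexity one.

## 3 The semi-universal deformation and its components

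**(3.1)** In this section we describe $B^0$ for every singularity of circle type. Under (V) this is all of $B$.

Let $\pi:\mathfrak h\to\mathfrak h/W$ be the quotient map, with both spaces completed at $0$. We use the following known facts.

**(a)** The semi-universal deformation $(S_u)$ of $S$ has base $\mathfrak h/W$. Its pull-back $S_{\mathfrak h}$ has a simultaneous resolution $(\tilde S_t)_{t\in\mathfrak h}$. The exceptional curves of $\tilde S_t$ are simple roots of $\{\alpha:\alpha(t)=0\}$. For $u\in(\mathfrak h/W)(A)$, the simultaneous resolutions of $S_u$ correspond bijectively to the $t\in\mathfrak h(A)$ with $\pi(t)=u$. (Cf. [Br], [Ar], [Sl].)

**(b)** The class group of $S_{\mathfrak h}$ is $P$, compatibly with the action of $W$. The $W$-translates of the simultaneous resolution are small, and their nef cones are the Weyl chambers. (Cf. [Pi], [KM].)

**(c)** The curves of $\Phi_\pm$ lift exactly over $\mathfrak h_\pm$. Contracting them gives the semi-universal locally trivial deformation of $S^\pm$. Equivalently, it gives the semi-universal deformation $(\mathcal S^\pm_t)$ of $\mathcal S^\pm$. (Cf. [Pi], [KM].)

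**(d)** With their relative symplectic forms, $(S_u)$ and $(\tilde S_t)$ are the universal Poisson deformations of $S$ and $\tilde S$. The period map $\mathfrak h\to H^2(\tilde S,\mathbb C)$ is the standard linear isomorphism, up to a scalar. (Cf. §3 of [Na].)

**(3.2)** Since $H^1(\mathcal O)=H^2(\mathcal O)=0$, the bundles $L_\pm$ lift uniquely to the families $(\mathcal S^\pm_t)$. Suppose $t_\pm\in\mathfrak h_\pm(A)$ satisfy $\pi(t_+)=\pi(t_-)=:u$. Then both families restrict to $S_u^\circ$, so $N_A=(L_+\otimes L_-)^{-1}$ is defined there. Put
$$\mathcal D(A)=\bigl\{(t_+,t_-,s_A)\ \big|\ \pi(t_+)=\pi(t_-),\ \ s_A\in H^0(S^\circ_u,N_A)\text{ lifts }s\bigr\}.$$
Equivalently, $s_A$ is a bilinear pairing $R_{1,A}\times R_{-1,A}\to\mathcal O(S_u)$ of the flat modules $R_{\pm1,A}=H^0(\mathcal S^\pm_{t_\pm},L_\pm)$.

**Theorem:** *An element of $\mathcal D(A)$ defines an equivariant deformation of $Y$, with graded pieces $H^0(\mathcal S^\pm_{t_\pm},L_\pm^k)$. The resulting morphism from $\mathcal D$ to the equivariant deformation functor of $Y$ is smooth.*

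**Proof:** Since $H^1(U,\mathcal O)=0$, deformations of $Y$ and of $U$ are the same thing (cf. [Sc]). We deform the three open sets covering $U$.

An equivariant deformation of $Y^\pm$ is a deformation of the pair $(\mathcal S^\pm,L_\pm)$.

An equivariant deformation of $V$ is a graded algebra over a deformation of $S^\circ$. Its graded pieces are flat liftings of invertible sheaves, hence invertible. By Nakayama's lemma they are powers of the pieces of degree $\pm1$. So the deformation has the form $xy=s_A$.

Thus an equivariant deformation of $U$ amounts to deformations of the two pairs $(\mathcal S^\pm,L_\pm)$, an identification of the two surfaces over $S^\circ$, and a lift of $s$. As $S$ has depth $2$, such an identification is the same as an isomorphism of the two blow-downs. This proves the first claim.

Now let $A'\to A$ be surjective. Suppose that the deformation given by $(t_+,t_-,s_A)$ is lifted to $A'$. By (c), the lift of $\mathcal S^+_{t_+}$ is induced by a lift $t'_+$ of $t_+$. This identifies the common blow-down with $S_{\pi(t'_+)}$.

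Resolving the locally trivial singularities in the lift of $S^-_{t_-}$ gives a second simultaneous resolution of $S_{\pi(t_+')}$. By (a) it comes from a unique $t'_-$ with $\pi(t'_-)=\pi(t'_+)$. By uniqueness $t_-'$ lifts $t_-$, and by (c) it lies in $\mathfrak h_-$.

The identifications of the line bundles lift, because units of $\mathcal O(S_u)$ lift. The deformation of $V$ then supplies $s_{A'}$. $\square$

**(3.3) Theorem:** *If $C=\emptyset$, then $B^0$ is the subscheme of $\mathfrak h_+\times\mathfrak h_-$ defined by*
$$\pi(t_++\varepsilon q_+)=\pi(t_--\varepsilon q_-),\qquad\varepsilon^2=0.$$

**Proof:** Let $\pi(t_+)=\pi(t_-)=u$. Since $s$ has no zeros, it lifts if and only if $N_A$ is trivial. This is a condition in local cohomology at $0$, so we may test it on the graded model $S=\mathbb C^2/\Gamma$.

Let $X$ be a smooth symplectic family over $A$. Its Poisson deformations over $A[\varepsilon]$ are classified by $\mathbb H^2(X,\Omega^{\ge1}_{X/A})$. For a line bundle $M$ with cocycle $g_{ij}$, let $X[M]$ be the deformation glued by the automorphisms $\mathrm{id}+\varepsilon\{\log g_{ij},\cdot\}$. With a suitable sign convention its class is $c_1(M)$, and its period differs from that of $X$ by $\varepsilon c_1(M)$.

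By (d), therefore, $\tilde S_t[\mathcal O(\nu)]=\tilde S_{t+\varepsilon\nu}$. (We suppress the scalar in (d), which does not affect the equations.) A power $L_\pm^n$ pulls back to $\mathcal O(nq_\pm)$. Restricting to the punctured surfaces and dividing the classes by $n$, we get
$$S^\circ_u[L_+]=S^\circ_{\pi(t_++\varepsilon q_+)},\qquad S^\circ_u[L_-^{-1}]=S^\circ_{\pi(t_--\varepsilon q_-)}.$$
A Poisson deformation of $S$ is determined by its restriction to $S^\circ$. By universality, the equation in the theorem thus holds exactly when $c_1(N_A)=0$ in $\mathbb H^2(S^\circ_u,\Omega^{\ge1})$.

As $N$ is trivial, we can write $N_A=\exp(\eta)$ with $\eta\in H^1(S_u^\circ,\mathfrak m_A\mathcal O)$. Then $c_1(N_A)=d\eta$. Consider the maps
$$H^1(\mathfrak m_A\mathcal O)\longrightarrow H^1(\mathcal O)\overset d\longrightarrow\mathbb H^2(\Omega^{\ge1}).$$
The first is injective because functions on $S^\circ$ lift. The second is injective because $H^1_{dR}(S_u^\circ/A)=H^1(S^\circ,\mathbb C)\otimes A=0$. So $c_1(N_A)=0$ if and only if $N_A$ is trivial.

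In that case $s_A$ is unique up to a unit, which can be absorbed into $L_-$. By (3.2) we obtain a versal family over our subscheme. Its Kodaira–Spencer map is injective, since by (c) the first-order deformation of $\mathcal S^\pm$ determines $t_\pm$. $\square$

**(3.4)** We return to an arbitrary curve $C$. Let $F\subseteq\mathfrak h$ be an intersection of root hyperplanes, and let $\Phi_F$ be the set of roots vanishing on $F$. Consider the subspaces of the form
$$\Lambda=\{(t,w^{-1}t)\mid t\in F\}\subseteq\mathfrak h_+\times\mathfrak h_-,\qquad w\in W.$$
Let $\nu_\Lambda$ be a shortest vector in the coset
$$-(\lambda_++w\lambda_-)+\mathbb Z\Phi_F.$$
The coset depends only on $\Lambda$. Its shortest vectors are those that pair to $0$ or $\pm1$ with every root of $\Phi_F$, and they form one orbit of the Weyl group of $\Phi_F$.

**Definition:** $\Lambda$ is a *root decomposition* if $\nu_\Lambda$ is a weight of the irreducible representation with highest weight $\mu$. We write $\Lambda\le\Lambda'$ if $\Lambda\subseteq\Lambda'$ and $|\nu_\Lambda|=|\nu_{\Lambda'}|$.

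For $C=\emptyset$ the condition is $\lambda_++w\lambda_-\in\mathbb Z\Phi_F$, and the order is inclusion.

**(3.5)** For $\nu\in P$, let $M_\nu$ be the reflexive module of class $\nu$ on $S_{\mathfrak h}$.

**Lemma:**

1. *$M_\nu$ is flat over $\mathfrak h$. Its fibre at $0$ is $H^0(\tilde S,\mathcal O(\nu^+))$, where $\nu^+$ is the dominant conjugate of $\nu$. For $\nu\in\mu+\mathbb Z\Phi$, this fibre contains $s$ if and only if $\nu$ is a weight of the representation with highest weight $\mu$.*

2. *Let $t\in\mathfrak h(\mathbb C[[\tau]])$, and let $F$ be the smallest intersection of root hyperplanes containing $t$. Then $M_\nu\otimes\mathbb C[[\tau]]$ is reflexive if and only if $\nu$ is shortest in $\nu+\mathbb Z\Phi_F$.*

**Proof:** (1) By (b), $M_\nu$ is the direct image of a nef line bundle on a small resolution. Its restriction $\mathcal O(\nu^+)$ to $\tilde S$ has no $H^1$. So the direct image is flat and commutes with base change.

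As a rational section of $\mathcal O(\nu^+)$, the element $s$ has divisor $\tilde C+\sum m_iE_i$, where $\nu^+=\mu-\sum m_i\alpha_i$. It is regular if and only if all $m_i\ge0$. This is the usual criterion for $\nu$ to be a weight.

(2) By (1), the module has depth at least $2$ at the closed point. It is invertible wherever the family is smooth. It remains to consider the Du Val points of the generic fibre.

There the module is the direct image of a nef, hence globally generated, line bundle on the minimal resolution. Among the nef bundles in a fixed class modulo $\mathbb Z\Phi_F$ there is one of smallest weight. This weight is zero or minuscule on each component of $\Phi_F$, and the direct image of this bundle is the reflexive module. Every other one arises from it by subtracting a nonzero effective exceptional divisor, so its direct image is strictly smaller. $\square$

Let $\Lambda$ be a root decomposition. Over $F$, the classes in $\mathbb Z\Phi_F$ are represented by exceptional divisors. So the smooth locus of the family over $\Lambda$ carries an isomorphism $N\cong\mathcal O(\nu_\Lambda)$, unique up to a unit. Define
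$$\mathcal D_\Lambda(A)=\{(t_+,t_-,s_A)\in\mathcal D(A)\mid (t_+,t_-)\in\Lambda(A),\ s_A\in M_{\nu_\Lambda}\otimes A\}.$$
This functor is nonempty by part 1 of the lemma, and it is clearly smooth. If $\Lambda\le\Lambda'$, then $\mathcal D_\Lambda\subseteq\mathcal D_{\Lambda'}$.

Moreover, $\mathcal D_\Lambda$ is closed in $\mathcal D$. Indeed, the last condition says that the image of $s_A$ in $H^1_{\{0\}}(M_{\nu_\Lambda}\otimes A)$ vanishes. The functor $H^1_{\{0\}}(M_{\nu_\Lambda}\otimes-)$ is left exact, because $M_{\nu_\Lambda}$ is flat with torsion-free fibre. So there is a smallest ideal of $A$ modulo which this image vanishes.

**(3.6)** An *arc* is an element $\gamma=(t_+,t_-,s_\tau)$ of $\varprojlim\mathcal D(\mathbb C[\tau]/\tau^n)$. Since $\mathbb C[[\tau]]$ is a domain, $t_+=wt_-$ for some $w\in W$. Together with the smallest $F$ containing $t_+$, this defines a subspace $\Lambda(\gamma)$. It is the smallest subspace as in (3.4) that contains $(t_+,t_-)$.

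**Lemma:**

1. *$\Lambda(\gamma)$ is a root decomposition, and $\gamma\in\mathcal D_{\Lambda(\gamma)}$. Moreover, $\Lambda(\gamma)$ depends only on the equivariant deformation defined by $\gamma$.*

2. *For every root decomposition $\Lambda$ there is an equivariant deformation over $\mathbb C[[\tau]]$ with the following property: an arc defining it lies in $\mathcal D_{\Lambda'}$ if and only if $\Lambda\le\Lambda'$.*

**Proof:** (1) Let $S_\tau$ be the normal threefold germ given by $\pi(t_+)$. In the limit, the pairings of (3.2) give an element $s_\tau$ of
$$M=\operatorname{Hom}\bigl(R_{1,\tau}\otimes R_{-1,\tau},\,\mathcal O(S_\tau)\bigr).$$
This module is reflexive, and it agrees with $\mathcal O(\nu_{\Lambda(\gamma)})$ outside codimension two. By Lemma (3.5)(2) it equals $M_{\nu_{\Lambda(\gamma)}}\otimes\mathbb C[[\tau]]$. Reducing modulo $\tau$ and applying Lemma (3.5)(1) gives the first two claims.

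The equivariant deformation determines $S_\tau$ and its two simultaneous resolutions. Hence it determines two surjections $P\to\operatorname{Cl}(S_\tau)=P/\mathbb Z\Phi_F$, namely $\lambda\mapsto\lambda$ and $\lambda\mapsto w\lambda$. The dual map $\operatorname{Hom}(\operatorname{Cl}(S_\tau),\mathbb C)\to\mathfrak h\times\mathfrak h$ has image $\Lambda(\gamma)$.

(2) On the minimal resolution of the generic fibre of $S_\tau$, the module $M$ generates the nef line bundle of smallest weight. Call $\gamma$ *general* if $s_\tau$, as a section of this bundle, vanishes identically on no exceptional curve. This property also depends only on the deformation.

By the proof of Lemma (3.5)(2), a general $s_\tau$ does not lie in $M_{\nu'}\otimes\mathbb C[[\tau]]$ for any longer $\nu'$ in the same coset. So a general arc lies in $\mathcal D_{\Lambda'}$ if and only if $\Lambda(\gamma)\le\Lambda'$.

It remains to find a general arc with $\Lambda(\gamma)=\Lambda$. Choose $(t_+,t_-)$ generic in $\Lambda$. The lifts of $s$ form a coset of $\tau M$. The non-general ones lie in finitely many proper subspaces of $M[1/\tau]$, and these cannot cover the coset. $\square$

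**(3.7) Theorem:** *The irreducible components of $B^0_{\rm red}$ are smooth. They correspond bijectively to the maximal root decompositions $\Lambda$, and the family over the component of $\Lambda$ is given by an element of $\mathcal D_\Lambda$.*

**Proof:** By (3.2), the family over $B^0$ comes from some $\sigma\in\mathcal D(\mathcal O_{B^0})$. Let $B_\Lambda\subseteq B^0$ be the closed subscheme on which $\sigma$ lies in $\mathcal D_\Lambda$.

By Lemma (3.6)(1), every arc in $B^0$ lies in some $B_\Lambda$ with $\Lambda$ maximal. There are only finitely many $\Lambda$. By curve selection, each reduced component of $B^0$ is therefore contained in one of these subschemes.

Now fix a maximal $\Lambda$, and embed $B_\Lambda$ in a smooth formal germ $G$. As $\mathcal D_\Lambda$ is smooth, $\sigma|_{B_\Lambda}$ extends to $G$. By versality, the resulting family is induced by a map $g:G\to B^0$ that extends the inclusion of $B_\Lambda$. Since $G$ is integral, $g$ factors through a reduced component $B'$. Thus
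$$B_\Lambda\subseteq B'\subseteq B_{\Lambda'}\qquad\text{for some maximal }\Lambda'.$$

The deformation in Lemma (3.6)(2) is induced by an arc in $B^0$. This arc lies in $B_\Lambda$, and it does not lie in $B_{\Lambda'}$ for any other maximal $\Lambda'$. Hence $\Lambda'=\Lambda$ and $B_\Lambda=B'$. The same arc shows that different maximal $\Lambda$ give different components.

Finally, $g$ exhibits $B_\Lambda$ as a retract of the smooth germ $G$. So $B_\Lambda$ is smooth. $\square$

Together with (2.5), the theorems (3.2), (3.3) and (3.7) prove the statements of (1.3).

## 4 Examples

**(4.1)** Let $Y$ be toric, given by a polygon $Q$ with primitive edge vectors $d^e=(h_e,k_e)$. Choose coordinates with all $h_e\ne0$, and let $\mathbb C^*$ act in the vertical direction. Then $C=\emptyset$, and $S$ is of type $A_{n-1}$, where $n$ is the horizontal width of $Q$.

A point of $\mathfrak h_+\times\mathfrak h_-$ has one coordinate $t_e$ for each edge, repeated $|h_e|$ times. Up to a common constant, $q_+$ and $-q_-$ list the slopes $k_e/h_e$ of the two boundary chains in the same way. Applying (3.3) to the power sums gives $\sum_e h_e(t_e+\varepsilon k_e/h_e)^j=0$, that is,
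$$\sum_e t_e^{\,j}\,d^e=0\qquad(j\ge1),$$
taken modulo a common translation of the $t_e$.

These are the equations of [Al 2]. The root decompositions are the partitions of the edges into subsets with sum zero, that is, the lattice Minkowski decompositions of $Q$.

**(4.2)** Let $S$ be of type $A_1$ and $\mathcal S^\pm=\tilde S$. Write $\lambda_+=a\ge\lambda_-=b\ge1$ and $\mu=m$, with $a+b+m$ even.

For $m=0$ the base is given by $(a^2-b^2)t^2=0$. The cases $(a,b)=(2,2)$ and $(3,1)$ are the cones over the two del Pezzo surfaces of degree $8$ in [Al 1].

For general $m$, the candidates for $\Lambda$ are two lines and the origin. On the lines, $\nu_\Lambda$ is $a+b$ and $a-b$, up to sign. At the origin it is $0$ or $1$, up to sign. If $a-b\ge2$ and $m\ge a+b$, all three are maximal root decompositions. So these non-toric singularities have exactly three components, however singular the curve $C$ may be.

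**(4.3)** Let $\Phi$ be any ADE system, of rank $r$. Take $\mathcal S^\pm=\tilde S$, $C=\emptyset$, and regular dominant weights $\lambda_\pm$ with sum in $\mathbb Z\Phi$. Then (V) holds. The only linear equation in (3.3) comes from the quadratic invariant, so $\dim T^1_Y=2r-1$.

Suppose $\lambda_-=-w_0\lambda_+$, where $w_0$ is the longest element of $W$. Then $B$ has a component of dimension $r$. Its general fibre is a principal $\mathbb C^*$-bundle over the Milnor fibre of $S$, so $Y$ is smoothable.

Suppose instead that no $\lambda_++w\lambda_-$ lies in a hyperplane spanned by roots. Then $B$ is a fat point. For $E_8$ it has embedding dimension $15$.

**(4.4)** In (3.3), the parameters of the base are cohomology classes. One might hope that an isolated canonical Gorenstein threefold singularity without divisor classes is always unobstructed. This is false.

**Theorem:** *There is an isolated canonical Gorenstein threefold singularity $X$ whose complete local ring is factorial, and whose base is, up to a smooth factor, the transversal union of a plane and a line.*

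**Proof:** The surface $E=\mathbb P(1,2,3)$ is a del Pezzo surface of degree $6$, with one $A_1$ point and one $A_2$ point. Its local deformations globalize. So it has a smoothing $(E_a)$ with local equations $xy=z^n+a$, where $n=2,3$.

In the family of anticanonical cones over the $E_a$, let $X$ be the germ of the hypersurface $a=\ell$, for a general linear form $\ell$. Its preimage $\tilde X$ in the total space of the relative canonical bundle is smooth. Indeed, near a singular point of $E$ it is given by $xy=z^n+e\cdot(\text{unit})$, where $e$ is the fibre coordinate.

Thus $\tilde X\to X$ is a crepant resolution of an isolated Gorenstein singularity. Its exceptional divisor is $E$, and its normal bundle $\omega_E=\mathcal O(-6)$ generates $\operatorname{Pic}E$. After completion we have $\operatorname{Pic}\tilde X=\operatorname{Pic}E$, and hence $\operatorname{Cl}(X)=0$.

The section $\ell=0$ is the cone over an elliptic curve of degree $6$. Its base is the product of a smooth germ with the cone of $2\times3$ matrices of rank at most one. The matrix entries are the coordinates on the negative part of $T^1$, which lies in degree $-1$ (cf. [Me], [St]).

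So $X$ is given by an arc of matrices $m(\ell)$ with $m(0)=0$. We have $m'(0)\ne0$, because $E$ is not a cone. By versality, the deformations of $X$ are those of this arc, up to smooth factors.

We compute these by Weierstrass division, as in [Dr]. We may assume that $m_{11}$ has order one. Over $A$ it then becomes a unit times $\ell-\ell_0$, with $\ell_0\in\mathfrak m_A$. The entries $m_{2j}$, $j=2,3$, are determined by $m_{11}m_{2j}=m_{21}m_{1j}$. They exist if and only if
$$m_{21}(\ell_0)\,m_{12}(\ell_0)=m_{21}(\ell_0)\,m_{13}(\ell_0)=0.$$
These equations define the union of a plane and a line. $\square$
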